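\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{What cosmography determines in interacting holographic dark energy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which interacting holographic dark energy models can be told apart by their cosmographic parameters. At the Ricci scale we find all degeneracies. One of them makes an interaction that was rejected on cosmographic grounds identical, in its expansion history, to one that was accepted. At the future event horizon the situation is the opposite. For quadratic interactions with couplings in an explicit range, the five parameters $q,j,s,l,m$ of an accelerating epoch with decreasing $q$ determine the holographic constant, the dark energy density parameter and all three couplings uniquely. They also exclude every quadratic Ricci model, and four parameters cannot give uniqueness. For an infinite-dimensional class of interactions we construct, from the cosmographic parameters alone, a monotone sequence of lower bounds that converges to the radius of the event horizon. It is exact after finitely many steps when the interaction is polynomial. Finitely many parameters determine a polynomial event horizon model even when its couplings are unrestricted.\\

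PACS numbers: 95.36.+x, 98.80.Es, 98.80.Jk.
\end{abstract}
\maketitle

\section{Introduction}

The acceleration of the universe, discovered with type Ia supernovae \cite{SN}, is usually attributed to dark energy (DE). The theoretical difficulties of a cosmological constant \cite{Weinberg} have encouraged dynamical alternatives. Holographic dark energy (HDE) is one of them. It rests on the bound of Cohen, Kaplan and Nelson \cite{CKN}, and in units $8\pi G=1$ its density is
$$\rho_d=\frac{3c^2}{L^2},\qquad c>0 .$$
The two standard infrared cut-offs $L$ are the radius $R_E$ of the future event horizon \cite{Li} and the Ricci length \cite{Gao}.

HDE may exchange energy with cold dark matter, of density $\rho_m$, at a rate $Q$ \cite{WGA}. In a flat universe made of these two components, any interaction of the form $H$ times a homogeneous function of degree one in the densities can be written as
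\begin{equation}
Q=3H^3F(\Omega),\qquad \Omega=\frac{\rho_d}{3H^2}.
\end{equation}
We write $F=\sum_i f_i\Omega^i$ when $F$ is a polynomial or a power series. Three common choices are\\

(I) $Q=3b^2H(\rho_m+\rho_d)$, that is, $F=3b^2$;\\

(II) $Q=\gamma\rho_m\rho_d/H$, that is, $F=3\gamma\Omega(1-\Omega)$;\\

(III) $Q=3\lambda H\rho_d$, that is, $F=3\lambda\Omega$.\\

\noindent In this two-component setting, all eight kernels recently compared with DESI data in Ref.~\cite{Fig} also have $\deg F\le2$.

Cosmography describes the expansion through the numbers $\chi_n=(d^na/dt^n)/(aH^n)$ \cite{Sahni,Visser}. The first five cosmographic parameters (CP) are
$$q=-\chi_2,\qquad j=\chi_3,\qquad s=\chi_4,\qquad l=\chi_5,\qquad m=\chi_6 .$$
With a prime for $d/dx$, where $x=\ln a$, they obey $\chi_{n+1}=\chi_n'+[1-n(1+q)]\chi_n$. So knowing the first $M$ CP is the same as knowing $q,q',\dots,q^{(M-1)}$. We shall often use
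\begin{equation}
p\equiv-q'=j-q-2q^2 .
\end{equation}

Pan and Chakraborty \cite{PC} studied (I)--(III) with both cut-offs. They plotted the CP at the Ricci scale and concluded that (I) and (II) are acceptable while (III) is not. They did not treat the cosmography of the event horizon models. Other diagnostic studies of HDE likewise compute the CP, or the related statefinders, for selected parameter values \cite{ZZL,ZCZ,Gen}. The converse idea of expressing model parameters through the CP is due to Dunajski and Gibbons \cite{DG}, and is reviewed, also for some interacting models, in Ref.~\cite{Bol}. The general obstacle is the dark degeneracy \cite{Kunz}: without further assumptions, the expansion does not determine the interaction.

At the event horizon there is a second obstacle. The cut-off depends on the future, and its local evolution equation contains a free constant that is fixed only at the end of the expansion \cite{KLL,Kumar}. Eliminating the other unknowns leaves a nonlinear equation for $R_E$, which may have several roots.

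In this work we prove that the root is unique in a wide range of models. The tool is a monotonicity law for the dependence of the reconstruction on the assumed horizon. To our knowledge this law and Theorems 2--4, which contain the main results, are new. Section II treats the Ricci scale. Section III sets up the event horizon models and proves the monotonicity law. Section IV derives its cosmographic consequences, and Section V is a summary.

\section{Interacting HDE with the Ricci cut-off}

The equations $3H^2=\rho_m+\rho_d$ and $\dot\rho_m+3H\rho_m=Q$, together with $H'=-(1+q)H$, give for any cut-off
\begin{equation}\label{bal}
\Omega'=(1-\Omega)(1-2q)-F(\Omega).
\end{equation}
At the Ricci scale $L^{-2}=\dot H+2H^2$, so $\Omega=c^2(1-q)$. Then Eq.~(\ref{bal}) becomes
\begin{equation}\label{jR}
j=4q-1+\frac{1-2q-F\big(c^2(1-q)\big)}{c^2}.
\end{equation}
By an expansion history we mean the function $q(x)$. It fixes $H(x)$ up to an overall scale.

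\begin{theorem}
Consider two Ricci models $(c,F)$ and $(\tilde c,\tilde F)$ with smooth interactions, and put $\tau=\tilde c^2/c^2$. They have the same history on an interval if and only if their values of $q$ agree at one point of it and
\begin{equation}\label{gauge}
\tilde F(\tau\Omega)=\tau F(\Omega)+(\tau-1)\left(1-\frac{2\Omega}{c^2}\right)
\end{equation}
for all values of $\Omega$ taken there. For polynomial interactions of degree at most $d$, where $d\ge1$, and at an epoch with $p\neq0$, the histories coincide as soon as the first $d+2$ CP agree.
\end{theorem}

\begin{proof}
Equation (\ref{jR}) is a first order autonomous equation for $q$. Equating its right sides for the two models gives Eq.~(\ref{gauge}), because $2q-1=1-2\Omega/c^2$. Uniqueness for the initial value problem gives the converse. For polynomial $F$, the function $j(q)$ is a polynomial of degree at most $d$. When $q'\neq0$, its derivatives of orders $0,\dots,d$ are functions of $q,\dots,q^{(d+1)}$, and they determine it.
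\end{proof}

For $d\ge1$ the map (\ref{gauge}) preserves the class $\deg F\le d$. Within that class, therefore, no number of CP measures $c$. The direction of the energy flow is not measured either. A history with $F=0$ is also produced by $\tilde F=(\tau-1)(2q-1)$, which has either sign.

Now take $F=3b^2$ and $\tau=1/(1+3b^2)$. The result is $\tilde F=3\lambda\tilde\Omega$, with
\begin{equation}\label{IIII}
\tilde c^2=\frac{c^2}{1+3b^2},\qquad \lambda=\frac{2b^2}{c^2},\qquad \tilde\Omega=\frac{\Omega}{1+3b^2}\le\Omega .
\end{equation}
\emph{Every Ricci history of type (I) is thus a Ricci history of type (III)}, and non-negative densities remain non-negative. For example, the type (I) model of Ref.~\cite{PC} with $c=0.551$ and $b^2=0.01$ is the type (III) model with $\tilde c\simeq0.543$ and $\lambda\simeq0.066$. Cosmography cannot accept (I) and reject (III).

The contrary conclusion of Ref.~\cite{PC} was based on its Eq.~(12), whose right side is one third of what follows from Eq.~(\ref{bal}). The degeneracy of the linear interactions is implicit in the second order equation for $H^2$ given as Eq.~(2.14) of Ref.~\cite{BL}. Theorem 1 extends it to arbitrary $F$ and shows that there are no others.

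Interaction (II) is different. Equation (\ref{jR}) gives $d^2j/dq^2=6\gamma c^2$ for (II), and zero for (I) and (III). This derivative is a function of $q,j,s,l$, so the lerk separates (II) from the other two.

\section{Interacting HDE with the event horizon cut-off}

Let $L=R_E=a\int_t dt/a$, where the integral runs to the end of the expansion, and define
$$y=\frac1{HR_E},\qquad w=y+q,\qquad \theta=y\frac{d}{dy}.$$
Then $\Omega=c^2y^2$, and $\dot R_E=HR_E-1$ gives
\begin{equation}\label{yeq}
y'=y(y+q).
\end{equation}
Substituting $\Omega'=2\Omega(y+q)$ in Eq.~(\ref{bal}), we obtain
\begin{equation}\label{P}
q=P(y)\equiv\tfrac12\left[1-c^2y^2-2c^2y^3-F(c^2y^2)\right].
\end{equation}
With $W(y)=y+P(y)$, the non-stationary solutions are
$$x=\int\frac{dy}{yW},\qquad H\propto\frac1{ay}\exp\int\frac{dy}{W}.$$
These integrals are elementary for every polynomial $F$. The difficulty lies in the inverse problem.

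An \emph{event horizon model} will mean a constant $c$, a function $F$ and a solution of Eqs.~(\ref{yeq}) and (\ref{P}). Its length $L=1/(Hy)$ is the true horizon exactly when $L/a\to0$ at the end of the expansion \cite{KLL,Kumar}. Since $(L/a)'=-yL/a$, this holds whenever $w>0$ and the solution continues to $x=\infty$. (If $F(1)\ge0$, a solution with $w>0$ and $\Omega<1$ does continue, with $\Omega\le1$, because $W(1/c)=-F(1)/2$.) Our uniqueness results hold for all local solutions, and so in particular for those with a true horizon.

\subsection*{Trial horizons}

Fix a smooth history $q(x)$ and an epoch $x=0$ at which $p>0$. For each trial value
$$u>u_-\equiv\max\{0,-q(0)\},$$
let $y(x;u)$ solve Eq.~(\ref{yeq}) with $y(0;u)=u$. This function increases near $x=0$, so $q(x)=P_u\big(y(x;u)\big)$ defines a function $P_u$ near $y=u$. If the history comes from a model with $y(0)=y_0>u_-$, then $P_{y_0}=P$. Put
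\begin{equation}
K_u(y)=-\frac1y\frac{dP_u}{dy},\qquad A_i=y^{i+2}\frac{d^iK_u}{dy^i},\qquad N_i=w^{i+1}A_i .
\end{equation}
Evaluated at $x=0$, where $y=u$ and $w=u+q$, the $A_i$ and $N_i$ are functions of $u$.

They can be computed from the CP. Indeed $A_0=-\theta P_u$ and $A_{i+1}=(\theta-i-2)A_i$. Along the solution, $\theta=w^{-1}d/dx$ and $w'=w^2-qw-p$. Hence
\begin{equation}\label{rec}
N_0=p,\qquad N_{i+1}=N_i'-\left[(2i+3)w-(i+1)\left(q+\frac pw\right)\right]N_i .
\end{equation}
So \emph{$N_i(u)$ depends only on $u$ and the first $i+2$ CP}. The first two cases are
\begin{align}
N_1&=\frac{p^2}{w}-g-3pw,\label{N1}\\
N_2&=12pw^2+8gw-(g'+2qg+9p^2)-\frac{p(4g-pq)}{w}+\frac{3p^3}{w^2},
\end{align}
where $g=q''+qq'=q+7q^2+10q^3-(3+8q)j-s$.

\begin{lemma}[Monotonicity law]
Let $\sigma(y)$ solve $d\sigma/dy=\sigma/W_u$ with $\sigma(u)=1$, where $W_u=y+P_u$. Let $S_n=u^n\sigma^{(n)}(u)$. Then
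\begin{equation}\label{law}
-\frac{dN_i}{du}=\frac{w^{i+1}}{u}\sum_{r=0}^{i-1}\left[(i+2)\binom ir S_{i-r}+\binom{i+1}{r}S_{i+1-r}\right]A_r .
\end{equation}
\end{lemma}

\begin{proof}
Along $y(x;u)$ we have $\sigma'=y\sigma$. So $y\sigma/u$ solves the variational equation $\delta'=(2y+q)\delta$ of Eq.~(\ref{yeq}) with $\delta(0)=1$, and therefore $\partial_uy=y\sigma/u$. The history does not depend on $u$. Differentiating $q(x)=P_u(y(x;u))$ thus gives, at fixed $y$,
$$u\,\partial_uP_u=y^2\sigma K_u,\qquad\text{and hence}\qquad u\,\partial_uK_u=-(\theta+2)(\sigma K_u).$$
Let $\kappa_i(u)=K_u^{(i)}(u)$. Differentiate $i$ times in $y$, set $y=u$, and allow for the motion of this base point. This yields
$$u\frac{d\kappa_i}{du}=-(i+2)(\sigma K_u)^{(i)}-u(\sigma K_u)^{(i+1)}+u\kappa_{i+1}.$$
Expand by the Leibniz rule. The terms in $\kappa_{i+1}$ cancel. The term in $\kappa_i$ is $-[i+2+(i+1)u/w]\kappa_i$, and it is removed by the factor $u^{i+2}w^{i+1}$ in $N_i$. The remaining terms give Eq.~(\ref{law}).
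\end{proof}

We need the first three cases explicitly. With $Y=yK_u$ we have $dW_u/dy=1-Y$, and
\begin{align*}
\frac{\sigma^{(2)}}{\sigma}&=\frac{Y}{W_u^2},\qquad
\frac{\sigma^{(3)}}{\sigma}=\frac{Y_y}{W_u^2}+\frac{Y(2Y-1)}{W_u^3},\\
\frac{\sigma^{(4)}}{\sigma}&=\frac{Y_{yy}}{W_u^2}+\frac{Y_y(6Y-2)}{W_u^3}+\frac{Y(2Y-1)(3Y-2)}{W_u^4}.
\end{align*}
At $y=u$ we have $uY=A_0$, $u^2Y_y=A_0+A_1$ and $u^3Y_{yy}=2A_1+A_2$. Using $u=w-q$, we find
\begin{align*}
S_1&=\frac uw,\qquad S_2=\frac{uA_0}{w^2},\qquad S_3=\frac u{w^3}\big[A_1w+A_0(2A_0+q)\big],\\
S_4&=\frac u{w^4}\Big\{A_2w^2+\big[A_1(6A_0+2q)-A_0(A_0+2q)\big]w+A_0(2A_0+q)(3A_0+2q)\Big\}.
\end{align*}
The Lemma now gives
\begin{align}
-\frac{dN_1}{du}&=A_0(3w+A_0),\label{d1}\\
-\frac{dN_2}{du}&=A_0^2(4w+2A_0+q)+4A_0A_1w+8A_1w^2,\label{d2}\\
-\frac{dN_3}{du}&=A_0^2\big[(2A_0+q)(3A_0+2q)+(9A_0+3q)w\big]+4A_1^2w^2\nonumber\\
&\quad+A_0A_1w(20w+14A_0+6q)+A_2w^2(7A_0+15w).\label{d3}
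\end{align}

\section{Cosmographic determination of the models}

\subsection{Quadratic interactions}

Call an event horizon model with $F=f_0+f_1\Omega+f_2\Omega^2$ \emph{admissible} if $0<\Omega\le1$ at the epoch considered and
\begin{equation}\label{adm}
f_0\le\tfrac12,\qquad 1+f_1\ge2\max\{f_2,0\},\qquad 4f_2\max\{1,c\}\ge-1 .
\end{equation}
For (I), (II) and (III) these conditions read, respectively,
$$b^2\le\frac16,\qquad -\frac19\le\gamma\le\frac1{12\max\{1,c\}},\qquad \lambda\ge-\frac13 .$$
They include all the parameter values used in Ref.~\cite{PC}.

\begin{theorem}
Consider an epoch with $q\le0$ and $j>q+2q^2$.

(a) At most one admissible model $(c,\Omega,f_0,f_1,f_2)$ has given values of $q,j,s,l,m$. Among those with $f_2=0$, at most one has given values of $q,j,s,l$. Neither number of CP can be lowered.

(b) The quantity $d^3j/dq^3$, which is a function of $q,j,s,l,m$, is strictly positive for every admissible event horizon model. It vanishes for every Ricci model with $\deg F\le2$.
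\end{theorem}

\begin{proof}
At the true value $u=y$ of a model, Eq.~(\ref{P}) gives
\begin{equation}\label{As}
A_0=(1+f_1)\Omega+3\Omega y+2f_2\Omega^2,\quad A_1=3\Omega y+A_2,\quad A_2=4f_2\Omega^2,\quad A_3=0 .
\end{equation}
By Eq.~(\ref{adm}) and $y=\sqrt\Omega/c$, we have $A_2\ge-\Omega y$ and $A_2\ge-\Omega$. Hence $A_1\ge2\Omega y$. Also
$$A_0=1-f_0-2q+\Omega y+\tfrac14A_2>\tfrac12-2q,\qquad A_0-A_1=(1+f_1-2f_2\Omega)\Omega\ge0 .$$
Since $p=A_0w>0$ and $q\le0$, it follows that $0<w\le y$. Consequently $3wA_2\ge-3\Omega y$, while $4A_0A_1\ge4\Omega y$. Every admissible model therefore satisfies
\begin{equation}\label{cone}
A_0>0,\qquad A_0\ge-2q,\qquad A_1>0,\qquad 3wA_2+4A_0A_1\ge0 .
\end{equation}

(a) Suppose that two admissible models have the same five CP. They then have the same functions $N_0(u),\dots,N_3(u)$. Let $y_1\le y_2$ be their values of $y$. We first show that the inequalities (\ref{cone}) hold on the whole interval $-q<u\le y_2$.

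The first two hold because $A_0=p/w$ is positive and decreasing in $u$. By Eq.~(\ref{d1}), $N_1$ is decreasing, so $A_1>0$ on the interval. By Eq.~(\ref{d2}), $N_2$ is then strictly decreasing. Hence
$$w^2(3wA_2+4A_0A_1)=3N_2+\frac{4pN_1}{w}$$
is decreasing too, and the last inequality follows.

On this interval the first line of Eq.~(\ref{d3}) is positive. By (\ref{cone}), the second line is at least
$$A_0A_1w\left[20w+14A_0+6q-\tfrac43(7A_0+15w)\right]=A_0A_1w\left(\tfrac{14}3A_0+6q\right)>0 .$$
So $N_3$ is strictly decreasing. But $N_3(y_1)=N_3(y_2)=0$ by Eq.~(\ref{As}), and so $y_1=y_2=y$. The other parameters follow:
\begin{equation}\label{inv}
c^2=\frac{A_1-A_2}{3y^3},\quad \Omega=c^2y^2,\quad f_2=\frac{A_2}{4\Omega^2},\quad f_1=\frac{A_0-A_1+A_2/2}{\Omega}-1,
\end{equation}
and $f_0$ is given by Eq.~(\ref{P}). If $f_2=0$, the same argument stops at $N_2$, which involves only four CP.

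The admissible models with $q<0$, $p>0$ and a true horizon contain an open subset of $\mathbb R^5$. Examples lie near $c=\Omega=0.7$ with small positive couplings. By invariance of domain, no continuous map from such a set to $\mathbb R^4$ is injective. So four CP do not suffice. Likewise three do not suffice when $f_2=0$.

(b) The Ricci statement follows from Eq.~(\ref{jR}). For an event horizon model put
$$\alpha=\frac{A_1}{A_0},\qquad \beta=\frac{A_2}{A_0},\qquad \epsilon=\alpha+\beta-\alpha^2,\qquad D=\frac{\theta}{A_0}=-\frac d{dq}.$$
Because $A_3=0$, we have
$$\theta A_0=(2+\alpha)A_0,\qquad \theta\alpha=\epsilon,\qquad \theta\beta=(2-\alpha)\beta,\qquad \theta w=y-A_0 .$$
Applying $D$ three times to $p=A_0w$ gives
\begin{align*}
Dp&=(2+\alpha)w+y-A_0,\\
D^2p&=\frac{\epsilon w+(3+\alpha)y}{A_0}-2(2+\alpha),\\
A_0^2D^3p&=w\big[(2-\alpha)\beta-(1+3\alpha)\epsilon\big]+y\big[2\epsilon-(1+\alpha)(3+\alpha)\big]-3\epsilon A_0 .
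\end{align*}
Since $j=q+2q^2+p$, this means
\begin{equation}
A_0^2\frac{d^3j}{dq^3}=\alpha(1-\alpha)\big[(1+3\alpha)w+3A_0\big]+(3+2\alpha+3\alpha^2)y+\beta\big[(4\alpha-1)w-2y\big]+3A_2 .
\end{equation}
We know that $0<\alpha\le1$ and $0<w\le y$. So the first term is non-negative, and the bracket multiplying $\beta$ lies in $[-3y,y]$.

If $A_2\ge0$, then $0\le\beta\le\alpha$, and the right side is at least $(3-\alpha+3\alpha^2)y>0$. If $A_2<0$, then $A_2\ge-\Omega y\ge-A_1/2$. Thus $\beta\ge-\alpha/2$ and $3A_2\ge-3y$, and the right side is at least $(\frac32\alpha+3\alpha^2)y>0$.
\end{proof}

The uniqueness proof uses only the inequalities (\ref{cone}), so it also applies to any larger couplings that satisfy them.

Theorems 1 and 2 settle the comparison of the six models of Ref.~\cite{PC}. Assume that the couplings are non-zero, and admissible in the event horizon case. Then $q,j,s,l,m$ at such an epoch identify the cut-off, the interaction, $c$, $\Omega$ and the coupling. The only exception is the pair (\ref{IIII}), which no CP can separate. Here we have used that, for a given Ricci interaction type, the polynomial (\ref{jR}) fixes $c$ and the coupling.

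\subsection{Convergent bounds on the event horizon}

The first bound needs very little information about $F$. For any twice differentiable interaction, $A_1=3\Omega y+2\Omega^2F_{\Omega\Omega}$. So $A_1>0$ if $F$ is convex at the present value of $\Omega$. For $p>0$, Eq.~(\ref{N1}) then gives
\begin{equation}\label{snap}
\frac{c}{\sqrt\Omega}=HR_E>\left[\frac{\sqrt{g^2+12p^3}-g}{6p}-q\right]^{-1}.
\end{equation}
(For $w>0$ this is the inequality $N_1>0$. For $w\le0$ it follows from $y\le-q$.) As an illustration, the $\Lambda$CDM values $q=-0.55$, $j=1$, $s=-0.35$ require $c>1.12\sqrt\Omega$ for every convex interaction.

To go to all orders, let $\mathcal C$ be the class of event horizon models with the following properties.

\begin{enumerate}
\item $F$ is a power series with radius of convergence larger than one. The couplings $f_0$ and $f_1$ are arbitrary, and $f_i\ge0$ for $i\ge2$.
\item The solution continues to $x=\infty$ with $\Omega\le1$.
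\item At $x=0$ we have $p>0$ and $A_0\ge y$.
\end{enumerate}
The condition $A_0\ge y$ reads $3\Omega+c\sqrt\Omega\,(1+F_\Omega)\ge1$. It holds, for instance, if $\Omega\ge1/3$ and $f_1\ge-1$. Models in $\mathcal C$ have $w=p/A_0>0$, and so a true horizon.

Define numbers $u_0\ge u_1\ge u_2\ge\cdots$ by
\begin{equation}
u_0=\frac{\sqrt{q^2+4p}-q}{2},\qquad u_n=\max\{u\in(u_-,u_{n-1}]:N_n(u)\ge0\}.
\end{equation}
The number $u_n$ depends only on the first $n+2$ CP. Neither $c$ nor $\Omega$ nor $F$ enters it.

\begin{theorem}
For every model in $\mathcal C$ the $u_n$ are well defined, and
\begin{equation}
\frac1{u_0}\le\frac1{u_1}\le\frac1{u_2}\le\dots\le HR_E,\qquad \lim_{n\to\infty}\frac1{u_n}=HR_E .
\end{equation}
If $A_0>y$ and $F$ is entire, the convergence is faster than any geometric sequence. If $\deg F\le d$, then $1/u_n=HR_E$ for all $n\ge\max\{2,2d-1\}$. In that case the first $\max\{4,2d+1\}$ CP determine $c$, $\Omega$ and $F$ uniquely among the models in $\mathcal C$ of degree at most $d$.
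\end{theorem}

\begin{proof}
Let $y_0=1/(HR_E)$ at $x=0$, and let $I_n=(u_-,u_n]$. The true function is
$$K(y)=c^2\big[1+F_\Omega(c^2y^2)\big]+3c^2y .$$
Its derivatives of all positive orders are non-negative, so $N_n(y_0)\ge0$ for all $n$.

\emph{The bounds.} The inequality $A_0(u)\ge u$ is equivalent to $u\le u_0$, so $y_0\in I_0$. Suppose that $y_0\in I_{n-1}$ and that $A_1,\dots,A_{n-1}\ge0$ on $I_{n-1}$. For $u\in I_{n-1}$, at the point $y=u$,
$$W_u^{(1)}=1-\frac{A_0}{u}\le0,\qquad W_u^{(r)}=-u\kappa_{r-1}-(r-1)\kappa_{r-2}\le0\quad(2\le r\le n).$$
Expand $1/W_u=\sum_k(w-W_u)^k/w^{k+1}$. This shows that the derivatives of $1/W_u$ up to order $n$ are non-negative, and that the $n$th is at least $n!\,(A_0/u-1)^n/w^{n+1}$. Applying the Leibniz rule to $d\sigma/dy=\sigma/W_u$, we get
$$S_1,\dots,S_{n+1}>0,\qquad S_{n+1}\ge\frac{n!\,u\,(A_0-u)^n}{w^{n+1}} .$$
By the Lemma, $N_n$ is strictly decreasing on $I_{n-1}$, and
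\begin{equation}\label{slope}
-\frac{dN_n}{du}\ge n!\,A_0(A_0-u)^n .
\end{equation}
Hence the subset of $I_{n-1}$ on which $N_n\ge0$ is an interval $I_n$, and it contains $y_0$. This completes the induction.

\emph{Convergence.} Suppose that $u\equiv\lim u_n>y_0$. Then $u$ lies in every $I_n$. So all Taylor coefficients of $K_u$ at $y=u$ are non-negative, and $\kappa_0>0$.

The difference $1/y(x;u)-HR_E$ obeys $\delta'=-q\delta$, and so does $aH$. Therefore
$$\frac1{y(x;u)}=aH\left(\frac{R_E}{a}-\eta\right)$$
with a constant $\eta$, where $0<\eta<(R_E/a)|_{x=0}$. Since $R_E/a$ decreases to zero, $y(x;u)\to\infty$ as $x$ tends to some finite $x_1$. On $[0,x_1)$ the function $y(x;u)$ exceeds the true $y(x)$, so $y(x;u)+q>0$. Thus $y(x;u)$ is an analytic diffeomorphism from $[0,x_1)$ onto $[u,\infty)$. It follows that $P_u$ is real analytic on $[u,\infty)$. It is also bounded there, because $q$ is continuous on $[0,x_1]$.

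Pringsheim's theorem \cite{Tit} states that a power series with non-negative coefficients and finite radius of convergence is singular at the positive end of its interval of convergence. So the Taylor series of $K_u$ converges everywhere, and $K_u\ge\kappa_0>0$ on $[u,\infty)$. Then $P_u\to-\infty$, which is a contradiction.

\emph{The rate.} Let $A_0(y_0)>y_0$, and put $\bar A_n=p/(u_n+q)$. For large $n$ we have $\bar A_n>u_n$. Integrate Eq.~(\ref{slope}) from $y_0$ to $u_n$, and use that $A_0$ decreases with $u$. This gives
\begin{equation}
0\le u_n-y_0\le\frac{y_0^{n+2}(y_0+q)^{n+1}}{\bar A_n(\bar A_n-u_n)^n}\,\frac{K^{(n)}(y_0)}{n!}.
\end{equation}
Here $\bar A_n-u_n$ has a positive limit. If $F$ is entire, so is $K$, and the $n$th root of the right side tends to zero.

\emph{Polynomials.} If $\deg F\le d$ and $n\ge\max\{2,2d-1\}$, then $K^{(n)}=0$. So $N_n(y_0)=0$, and strict monotonicity gives $u_n=y_0$. The numbers $q$ and $N_0(y_0),\dots,N_{n-1}(y_0)$ then fix the polynomial $P$. By Eq.~(\ref{P}), the odd part of $P$ gives $c$ and its even part gives $F$.
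\end{proof}

\subsection{Polynomial interactions with unrestricted couplings}

Every sign condition can be dropped if more CP are allowed. The last step of the argument for (a) is a standard way of bounding the order of a zero along a trajectory; compare Ref.~\cite{Gab}. What is specific to HDE is the exclusion of invariant curves, which works because $P$ has no linear term.

\begin{theorem}
Let $n=\max\{3,2d\}$, and consider an epoch with $p\neq0$.

(a) Two event horizon models with $\deg F\le d$ and the same first $2n^2+2$ CP are identical.

(b) No polynomial event horizon model has the same history near this epoch as a polynomial Ricci model.
\end{theorem}

\begin{proof}
(a) Let the models be $(P,y)$ and $(\tilde P,z)$. The degrees $\nu$ of $P$ and $\tilde\nu$ of $\tilde P$ lie between $3$ and $n$. Define
$$\Phi=P(y)-\tilde P(z),\qquad \Psi=y(y+P)P_y-z(z+\tilde P)\tilde P_z .$$
Along the two solutions, these polynomials equal $q-\tilde q$ and $q'-\tilde q'$.

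We claim that the only possible common irreducible factor of $\Phi$ and $\Psi$ in $\mathbb C[y,z]$ is $y-z$, and that it requires $P=\tilde P$. A common factor must involve $z$, so it has a Puiseux branch $z(y)$ at $y=\infty$. On this branch $\Phi=0$ gives $z\sim\text{const}\cdot y^{\nu/\tilde\nu}$ and $P_y=\tilde P_z\,dz/dy$. Then $\Psi=0$ gives $y(y+P)\,dz/dy=z(z+P)$. For $v=y/z$ this reads $dv/dy=(v-1)/(y+P)$. Hence
$$v=1+C\left[1-\frac{y^{1-\nu}}{(\nu-1)\varpi}+O(y^{-\nu})\right],$$
where $\varpi$ is the leading coefficient of $P$ and $C$ is a constant.

If $C=0$, then $z=y$ and $P=\tilde P$. If $C=-1$, then $z\sim\text{const}\cdot y^\nu$, which would require $\tilde\nu=1$. In the remaining case put $v_\infty=1+C$. Then $\tilde\nu=\nu$, and expanding $P(y)=\tilde P(y/v)$ gives
$$P(y)-\tilde P(y/v_\infty)=\frac{\nu C}{(\nu-1)v_\infty}\,y+O(1).$$
This is impossible, because neither $P$ nor $\tilde P$ has a linear term. The claim follows.

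Now suppose that the models differ but have the same first $M$ CP. If $P\neq\tilde P$, let $\Phi_1=\Phi$. If $P=\tilde P$, then $y(0)\neq z(0)$, and we let $\Phi_1=\Phi/(y-z)$, which is not divisible by $y-z$. In both cases $\Phi_1$ and $\Psi$ are coprime, with degrees at most $n$ and $2n$. By B\'ezout's theorem \cite{Fulton}, the local algebra
$$\mathbb C[[y-y(0),\,z-z(0)]]\,/\,(\Phi_1,\Psi)$$
has dimension at most $2n^2$. Along the solutions, both $\Phi_1$ and $\Psi$ are $O(x^{M-1})$. Also $y'(0)\ne0$, since $p\ne0$. Substituting the solutions therefore maps this algebra onto $\mathbb C[[x]]/(x^{M-1})$. So $M\le2n^2+1$.

(b) By Eq.~(\ref{jR}), a polynomial Ricci history obeys $q'=G(q)$ for a polynomial $G$. A common history would give the polynomial identity $y(y+P)P_y=G(P)$. Comparing leading terms forces $G(q)=\nu q^2+g_1q+g_0$, and so
$$y^2P_y+P\,(yP_y-\nu P)=g_1P+g_0 .$$
The first term has degree $\nu+1$. The second cannot have this degree, because $yP_y-\nu P$ has no linear term. So the left side has degree larger than $\nu$, and the identity fails.
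\end{proof}

\section{Summary and conclusions}

The two standard cut-offs behave in opposite ways under cosmography. At the Ricci scale a change of $c$ can always be absorbed in the linear part of the interaction. In particular, interaction (III) reproduces every history of interaction (I), so the rejection of (III) in Ref.~\cite{PC} cannot stand.

At the event horizon there is no such freedom for polynomial interactions. For admissible quadratic interactions, $q,j,s,l,m$ fix all five unknowns and separate the two cut-offs, and five is the least number that fixes the unknowns. In the class $\mathcal C$, the radius of the event horizon is the limit of explicit lower bounds built from the CP of a single epoch. Although it is defined by the future, it can be recovered without prior knowledge of $c$, $\Omega$ or the interaction.

These results concern exact values of the CP in a flat two-component background. They do not say how accurately the higher CP can be measured. Baryons, radiation, curvature or perturbations may lift the Ricci degeneracy. For degree $d\ge3$, counting parameters shows that at least $d+3$ CP are needed in $\mathcal C$, while Theorem 3 shows that $2d+1$ suffice. The least sufficient number for these degrees remains open.

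\end{document}
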